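\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A short proof of tree universality in positional games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and Mogge proved that
in the unbiased Maker-Breaker and Waiter-Client games on $K_n$, the building
player can obtain one graph containing all spanning trees of maximum degree at
most $cn/\log(n)$. We give a short and elementary proof of both results. The
same proof works for maximum degree $cn$. This disproves their conjecture that
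the order $n/\log(n)$ is optimal for Maker, and it confirms their conjecture
that Waiter can reach linear degree.
\end{abstract}

\maketitle

\section{Introduction}

In a positional game two players divide the elements of a finite board between
them, and the outcome depends on whether one of them collects a set of a
prescribed kind; see \cite{book} for an introduction. Here the board is the edge
set of $K_n$, and the aim is a single graph which contains every $n$-vertex tree
up to a given maximum degree. We give a simpler proof of the two main theorems
of Adamski, Antoniuk, Bednarska-Bzd\k{e}ga, Clemens, Hamann and
Mogge~\cite{source} on such games, and we remove the logarithm from both.

\subsection{Maker-Breaker games concerning spanning trees}
In the $(1:1)$ Maker-Breaker game on $K_n$ the two players alternately take one
free edge, beginning with Maker, until none is left. Ferber, Hefetz and
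Krivelevich~\cite{FHK} showed that Maker can build any given spanning tree of
maximum degree at most $n^{0.05}$. Using expanders, Johannsen, Krivelevich and
Samotij~\cite{JKS} showed that she can build all spanning trees of maximum degree
at most $cn^{1/3}/\log(n)$ at once, and Han and Yang~\cite{HY} raised the
exponent to $1/2$. The bound $cn/\log(n)$ was then reached
in~\cite[Theorem~1.1]{source}. It matches the behaviour of the random graph
$G(n,1/2)$, see~\cite{KSS,Kri}, and was conjectured to have the optimal
order~\cite[Conjecture~6.1]{source}. The following theorem contains that result
and refutes the conjecture.

\begin{theorem}\label{thm:MB}
Let $c=10^{-40}$ and let $n$ be sufficiently large. Playing the $(1:1)$
Maker-Breaker game on $K_n$, Maker can ensure that every $n$-vertex tree $T$ with
$\Delta(T)\le cn$ has a copy in her final graph.
\end{theorem}

The random graph misleads here for a simple reason. A spanning tree of linear
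maximum degree can have a dominating set of constant size, while $G(n,1/2)$
typically has none. Maker, however, can create such a set by a pairing strategy.

\subsection{Waiter-Client games concerning spanning trees}
In each round of the $(1:1)$ Waiter-Client game on $K_n$, Waiter presents two
free edges, Client keeps one, and Waiter receives the other. A single edge left
at the end is given to Waiter. She can force Client to build any one given
spanning tree of maximum degree at most $(1/3-o(1))n$, as shown in~\cite{fixed}.
For all trees at once, the bound $cn/\log(n)$ was proved
in~\cite[Theorem~1.2]{source}, and a linear bound was
conjectured~\cite[Conjecture~6.2]{source}. We prove this conjecture.

\begin{theorem}\label{thm:WC}
Let $c=10^{-40}$ and let $n$ be sufficiently large. Playing the $(1:1)$
Waiter-Client game on $K_n$, Waiter can ensure that every $n$-vertex tree $T$ with
$\Delta(T)\le cn$ has a copy in Client's final graph.
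\end{theorem}

We keep the general plan of~\cite{source}, which is to give a sufficient
condition for tree universality and then to achieve it in the games. The opening
star, the use of small disjoint gadgets for bare paths, and the random splitting
of the board are adapted from that paper as well. The distinction between many
leaves and many bare paths is due to Krivelevich~\cite{Kri}. Attaching the leaves
by Hall's theorem and routing bare paths through Hamilton-connected graphs are
established techniques, see~\cite{FHK,JKS,Kri}.

The proof becomes short through two changes. First, we ask for an edge between
any disjoint sets $X,Y$ whose sizes have \emph{product} at least $11n$. This lets
a greedy algorithm replace Haxell's embedding theorem~\cite{Hax}, the subtree
decomposition and the random embedding of~\cite{source}. It also lets a star of
constant size take care of the leaves, without subcases. Second, our gadgets are
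Hamilton-connected blocks in which every outside vertex has two neighbours.
Such a block connects any two outside vertices, so neither clique factor games
nor a scheme for linking cliques is needed. Both games then follow from one
lemma. Besides Euler tours and Hall's theorem, we only use the
Erd\H{o}s-Selfridge criterion (in both games) and the Chv\'atal-Erd\H{o}s theorem.

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} contains the game lemma and a fact about trees. The
sufficient condition is proved in Section~\ref{sec:universal}.
Sections~\ref{sec:maker} and~\ref{sec:waiter} deduce Theorems~\ref{thm:MB}
and~\ref{thm:WC}, and Section~\ref{sec:remarks} closes with a few remarks.

\subsection{Notation}
For a graph $G$, a vertex $v$ and vertex sets $X,Y$, the number of neighbours of
$v$ in $X$ is $d_G(v,X)$, and $N_G(X)$ consists of the vertices with a neighbour
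in $X$. The set of edges with one end in $X$ and the other in $Y$ is $E_G(X,Y)$,
and its size is $e_G(X,Y)$. The number of vertices of $G$ is $v(G)$. A graph is
\emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton
path. An \emph{embedding} is an injective map on vertices which sends edges to
edges. Vertices outside the image of a (partial) embedding are \emph{unused}.

To treat both games together, we let \emph{Builder} stand for either Maker,
playing second, or Waiter. Builder \emph{obtains} an edge if it is claimed by
Maker or by Client, respectively. The obtained edges form \emph{Builder's graph}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Positional game tools}
Builder can combine strategies on disjoint boards. Waiter plays the boards one
after another, putting aside any single leftover edge. Maker replies on the board
where Breaker has just played. If this prescribes no move, or an edge she already
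owns, she takes any free edge, which cannot harm her. In particular, Builder can
obtain one edge from each of any number of disjoint pairs of edges.

The next criterion is due to Erd\H{o}s and Selfridge~\cite{ES} for Maker, who
takes the role of the blocking player, and to
Bednarska-Bzd\k{e}ga~\cite[Corollary~1.4]{Bed} for Waiter.

\begin{theorem}\label{thm:ES}
If a family $\mathcal F$ of subsets of a board satisfies
$\sum_{A\in\mathcal F}2^{-|A|}<1/2$, then Builder can obtain an element of every
member of $\mathcal F$.
\end{theorem}

We combine it with the familiar orientation and pairing strategy for degree
games (cf.~\cite{HKSS}).

\begin{lemma}[Game lemma]\label{lem:game}
Let $F$ be a graph on $n$ vertices and let $\mathcal P$ be a partition of $V(F)$.
Playing on the edges of $F$, Builder can obtain a graph $G$ such that
\begin{enumerate}
\item[(i)] $d_G(v,P)\ge\lfloor d_F(v,P)/8\rfloor$ for all $v\in V(F)$ and
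$P\in\mathcal P$;
\item[(ii)] $e_G(X,Y)>0$ for all disjoint $X,Y\subseteq V(F)$ with
$e_F(X,Y)\ge 10n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every graph has an orientation in which each vertex of degree $d$ has outdegree
at least $\lfloor d/2\rfloor$: join a new vertex to all vertices of odd degree,
and follow an Euler tour in each component. Orient $E_F(P,P')$ in this way for
every unordered pair of parts $P,P'\in\mathcal P$, including $P=P'$. For every
vertex $v$ and every part $P$ we can then select $\lfloor d_F(v,P)/8\rfloor$
disjoint quadruples of edges directed from $v$ into $P$. Since an edge has only
one tail, all selected quadruples are disjoint.

Split each quadruple into two pairs, and \emph{reserve} one of the two by an
independent fair coin toss. Let $Z$ be the set of all edges of $F$ which are not
reserved. For $A\subseteq E(F)$, the expectation of $2^{-|A\cap Z|}$ is a product.
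An edge of $A$ lying in no quadruple contributes a factor $1/2$. A quadruple whose
pairs contain $i$ and $j$ edges of $A$ contributes $(2^{-i}+2^{-j})/2$. For
$i+j=0,1,2,3,4$ this is at most $1,\frac34,\frac58,\frac38,\frac14$, respectively,
and hence at most $(4/5)^{i+j}$. So the expectation is at most $(4/5)^{|A|}$.
Summing over the at most $3^n$ pairs $(X,Y)$ in (ii), we see that some outcome of
the coin tosses satisfies
\[
\sum_{(X,Y)}2^{-|E_F(X,Y)\cap Z|}\le 3^n(4/5)^{10n}<3^{-n}<1/2 .
\]
Fix this outcome before playing. Builder obtains one edge of each reserved pair,
which gives (i), and applies Theorem~\ref{thm:ES} on the board $Z$, which
gives~(ii).
\end{proof}

\begin{corollary}\label{cor:block}
Playing on $K_{9000}$, Builder can obtain a spanning Hamilton-connected graph.
\end{corollary}

\begin{proof}
Chv\'atal and Erd\H{o}s~\cite[Theorem~3]{CE} proved that a $p$-connected graph
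with no independent set of $p$ vertices is Hamilton-connected. We check this for
$p=600$. By Lemma~\ref{lem:game} with the trivial partition, Builder obtains a
graph of minimum degree at least $1124$ with an edge between any two disjoint sets
of $300$ vertices. It has no independent set of size $600$. After deleting fewer
than $600$ vertices, every component has more than $300$ vertices, so there is
only one component.
\end{proof}

\subsection{Structural properties of trees}
We need a version of an observation of Krivelevich~\cite[Lemma~2.1]{Kri}.

\begin{lemma}[Leaves or bare paths]\label{lem:paths}
Let $a,p$ be positive integers, and let $T$ be a tree with $n\ge2$ vertices and
fewer than $a$ leaves. Then $T$ contains at least $n/p-2a$ vertex-disjoint paths,
each consisting of $p$ vertices of degree $2$ in $T$.
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices whose degree is not $2$. As $T$ has more leaves
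than vertices of degree at least $3$, we have $|D|<2a$. The tree $T$ is a
subdivision of a tree on $D$, so $T-D$ consists of fewer than $|D|$ paths. Cut
these into pieces with $p$ vertices, discarding at most $p-1$ vertices from each.
The pieces cover all but at most $p|D|<2ap$ vertices of $T$.
\end{proof}

\section{A tree universal graph}\label{sec:universal}

For the rest of the paper we fix
\[
r:=9000,\qquad k:=10^{12},\qquad s:=34k,\qquad q:=2s^2,\qquad c:=10^{-40},
\]
and we put $t:=\lceil 11n/k\rceil$ and $m:=40t$. We always assume that $n$ is
large, so that
\begin{equation}\label{eq:constants}
kt\ge 11n,\qquad s+kcn\le qcn\le t,\qquad 2(2r+3)^2m\le n .
\end{equation}

\begin{theorem}\label{thm:universal}
Let $G$ be a graph on a set $V$ of $n$ vertices, let $x\in V$, and let
$R,S,Q_1,\dots,Q_{2m}$ be disjoint subsets of $V\setminus\{x\}$. Write
$Q:=Q_1\cup\dots\cup Q_{2m}$, and assume the following.
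\begin{enumerate}
\item[(1)] \emph{Edges between sets:} $e_G(X,Y)>0$ for all disjoint
$X,Y\subseteq V$ with $|X||Y|\ge 11n$.
\item[(2)] \emph{Reservoir:} $|R|=20t$, and $d_G(v,R)\ge 2t$ for all $v\in V$.
\item[(3)] \emph{Blocks:} For each $i$, the graph $G[Q_i]$ has $r$ vertices and is
Hamilton-connected, and $d_G(v,Q_i)\ge2$ for all $v\in V\setminus Q$.
\item[(4)] \emph{Dominating star:} $S\subseteq N_G(x)$ and $|S|\le s$. Moreover,
there is a vertex $z\in S\cup N_G(S)$ such that $d_G(v,S)\ge 2k$ for all
$v\in V\setminus\{z\}$.
\end{enumerate}
Then every $n$-vertex tree $T$ with $\Delta(T)\le cn$ can be embedded into $G$.
\end{theorem}

The idea is to remove $(2r+1)m$ vertices from $T$, either from bare paths or from
among the leaves, and to embed what remains greedily into $G-Q$. Bare paths are
then restored through the blocks. Leaves are restored by Hall's theorem, and for
this the vertices carrying the most leaves should dominate $G$. The greedy
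embedding achieves this by steering them into $S$.

\begin{lemma}[Greedy embedding]\label{lem:greedy}
Let $G$ be as in Theorem~\ref{thm:universal}. Let $T'$ be a tree on $n-(2r+1)m$
vertices with $\Delta(T')\le cn$, and let $H$ be a set of $q$ of its vertices.
Then there is an embedding $g$ of $T'$ into $G-Q$ such that
$z\in g(H)\cup N_G(g(H))$ and $d_G(v,g(H))\ge k$ for all $v\in V\setminus\{z\}$.
\end{lemma}

\begin{proof}
Let $U:=V\setminus(Q\cup R\cup S)$. Since $|U|\ge v(T')+m-20t-s\ge v(T')+t$, at
least $t$ vertices of $U$ will be unused at all times.

Root $T'$ at a vertex $\rho$ for which $h:=d_{T'}(\rho,H)$ is largest, and note
that $h\ge1$. Put $g(\rho):=x$ and map $\min\{h,|S|\}$ neighbours of $\rho$ in $H$
to distinct vertices of $S$, one of which is equal or adjacent to $z$. This
secures the claim about $z$. Now repeatedly take a vertex $v$ which is not yet
embedded but whose parent $u$ is, and follow the first rule that applies.
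\begin{enumerate}
\item[(a)] If $v$ has a child $v'\in H$ and at least $k$ vertices of $S$ are
unused, map $v$ to an unused neighbour of $g(u)$ in $R$, and map $v'$ to an unused
neighbour of $g(v)$ in $S$.
\item[(b)] If $g(u)$ has an unused neighbour in $U$, map $v$ to it.
\item[(c)] Otherwise, map $v$ to an unused neighbour of $g(u)$ in $R$.
\end{enumerate}

We check that the next step is always possible. If (c) has been applied to a child
of some vertex $w$, then $g(w)$ is adjacent to none of the at least $t$ unused
vertices of $U$. By (1) and $kt\ge11n$, there are fewer than $k$ such vertices
$w$. So (c) has been applied at most $kcn$ times, while (a) has been applied at
most $s$ times. Hence at most $s+kcn\le t$ vertices of $R$ are used, and by (2)
the vertex $g(u)$ has at least $t$ unused neighbours in $R$. This makes (c)
possible. It also makes (a) possible, because (1) gives an edge between these $t$
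vertices and any $k$ unused vertices of $S$.

Only vertices of $H$ are mapped into $S$. By (4), it therefore suffices to show
that fewer than $k$ vertices of $S$ are unused in the end. Suppose not. Then
$h<|S|\le s$, so every vertex has fewer than $s$ children in $H$. Furthermore,
every vertex with a child in $H$ was either itself mapped into $S$, or has a child
that was mapped into $S$, at the start or by rule (a). There are at most $2s$ such
vertices. Thus $|H|\le 1+2s(s-1)<q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We distinguish two cases according to the number of leaves.

\smallskip
\noindent\textbf{Case 1:} $T$ has fewer than $(2r+1)m$ leaves.
By~\eqref{eq:constants} we have $n/(2r+3)-2(2r+1)m\ge m$. So
Lemma~\ref{lem:paths} gives vertex-disjoint paths $P_1,\dots,P_m$ in $T$, each
with $2r+1$ inner vertices, all of degree $2$. Replace each $P_i$ by an edge
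between its ends $u_i$ and $v_i$. By Lemma~\ref{lem:greedy}, with any $H$, the
resulting tree $T'$ has an embedding $g$ into $G-Q$. Exactly $m$ vertices
$w_1,\dots,w_m$ of $G-Q$ are unused.

By (3), any two distinct vertices outside $Q$ have distinct neighbours in any
given block $Q_j$. Hence they are joined by a path whose set of inner vertices is
exactly $Q_j$. Join $g(u_i)$ to $w_i$ through $Q_{2i-1}$, and $w_i$ to $g(v_i)$
through $Q_{2i}$. This gives a path with $2r+1$ inner vertices, onto which we map
$P_i$. Doing so for all $i$ completes the embedding of $T$.

\smallskip
\noindent\textbf{Case 2:} $T$ has a set $L$ of exactly $(2r+1)m$ leaves.
Let $T':=T-L$. For $v\in V(T')$ let $\ell(v):=d_T(v,L)$, and for
$X\subseteq V(T')$ let $\ell(X):=\sum_{v\in X}\ell(v)$. Let $H$ consist of $q$
vertices with the largest values of $\ell$, and let $\mu$ be the smallest value of
$\ell$ on $H$. Then $\ell(v)\le\mu$ for all $v\notin H$. Since
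$\ell(H)\le qcn\le t<|L|$, we have $\mu\ge1$.

Take the embedding $g$ from Lemma~\ref{lem:greedy}, and let $W$ be the set of
unused vertices of $G$. Then $|W|=|L|$ and $Q\subseteq W$. It remains to match $W$
with $L$, where $w\in W$ may be matched with a leaf if $w$ is adjacent to the
image of that leaf's neighbour. Suppose that this is impossible. By Hall's theorem
there is a nonempty set $Y\subseteq W$ with
\begin{equation}\label{eq:hall}
|Y|>\ell\big(V(T')\setminus X\big),
\qquad\text{where } X:=\{v\in V(T'):\ d_G(g(v),Y)=0\}.
\end{equation}
We show that both $X$ and $Y$ are large.

Inequality~\eqref{eq:hall} is equivalent to $\ell(X)>|W\setminus Y|$, so $X$
contains some vertex $v$. By (3), $g(v)$ has at least $4m$ neighbours in $Q$, and
they all lie in $W\setminus Y$. Hence $\ell(X)>4m$. It follows that
$\ell(X\setminus H)>4m-t\ge t$, and so $|X|\ge t/\mu$.

If $Y=\{z\}$, then $z$ is unused and thus has a neighbour in $g(H)$. This gives
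$\ell(V(T')\setminus X)\ge\mu\ge1$, contrary to~\eqref{eq:hall}. So $Y$ contains a
vertex other than $z$, and this vertex has at least $k$ neighbours in $g(H)$.
Hence at least $k$ vertices of $H$ lie outside $X$, and~\eqref{eq:hall} yields
$|Y|>k\mu$.

The disjoint sets $g(X)$ and $Y$ now satisfy $|g(X)||Y|>kt\ge11n$, but there is no
edge between them. This contradicts (1).
\end{proof}

\section{Maker's strategy}\label{sec:maker}

\begin{proof}[Proof of Theorem~\ref{thm:MB}]
By Theorem~\ref{thm:universal}, it is enough for Maker to build a graph with the
properties (1)--(4). Everything after Stage~I is phrased for Builder, so that it
can be used again in the next section.

\smallskip
\noindent\textbf{Strategy description.}

\noindent\textbf{Stage I:} Maker reaches a position with vertices $x,z$ and a set
$S$ such that
\begin{enumerate}
\item[(S1)] at most $2s$ edges are claimed;
\item[(S2)] $|S|\le s$, and in Builder's graph $S\subseteq N(x)$ and
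$z\in S\cup N(S)$;
\item[(S3)] every vertex other than $x$ and $z$ has at least $16k$ free edges
to $S$.
\end{enumerate}

\noindent\textbf{Preparatory step:} Among the vertices which lie in no claimed
edge, Builder chooses disjoint sets $R,Q_1,\dots,Q_{2m}$ with $|R|=20t$ and
$|Q_i|=r$. Let $F$ be the graph of all free edges which do not lie inside any
$Q_i$. Let $\mathcal P$ consist of $R,S,Q_1,\dots,Q_{2m}$ and the set of all
remaining vertices.

\noindent\textbf{Stage II:} Builder follows Corollary~\ref{cor:block} on each
board $K_n[Q_i]$, and Lemma~\ref{lem:game} with the partition $\mathcal P$ on the
board $F$. These boards are edge-disjoint.

\smallskip
\noindent\textbf{Strategy discussion.}

\noindent\textbf{Stage I:} For $33k$ rounds Maker claims edges at one vertex $x$.
Let $S_0$ be the set of their other ends, and let $B$ be Breaker's graph after
these rounds, which has $33k$ edges. Choose $z\ne x$ with $d_B(z,S_0)$ as large as
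possible. If $z\in S_0$, the stage ends with $S:=S_0$. Otherwise one of the
$33k+1$ edges from $z$ to $S_0\cup\{x\}$ is free, and Maker claims it. If this edge
is $zx$, put $S:=S_0\cup\{z\}$, and if not, put $S:=S_0$. In all cases (S1) and
(S2) hold.

Let $v\notin\{x,z\}$. Only the edge $vz$ can count towards both $d_B(v,S_0)$ and
$d_B(z,S_0)$, so
\[
2d_B(v,S_0)\le d_B(v,S_0)+d_B(z,S_0)\le 33k+1 .
\]
Maker owns no edge from $v$ to $S_0$. Hence at least $33k-1-(33k+1)/2\ge16k$ such
edges are free, which is (S3).

\noindent\textbf{Preparatory step:} By (S1) and~\eqref{eq:constants} there is room
for the sets $R$ and $Q_i$. By (S2) they avoid $S\cup\{x\}$.

\noindent\textbf{Stage II:} The graph $F$ misses at most $2s+r^2m\le n$ edges of
$K_n$. So $e_F(X,Y)\ge10n$ whenever $X,Y$ are disjoint and $|X||Y|\ge11n$, and
Lemma~\ref{lem:game}(ii) gives (1). Moreover,
\begin{align*}
d_F(v,R)&\ge 20t-1\ge16t &&\text{for all } v,\\
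d_F(v,Q_i)&=r\ge16 &&\text{for all } i \text{ and all } v\notin Q,\\
d_F(v,S)&\ge16k &&\text{for all } v\notin\{x,z\}.
\end{align*}
By Lemma~\ref{lem:game}(i), Builder obtains the degrees required in (2), (3) and
(4), where for $v=x$ in (4) we use that $x$ is adjacent to all $|S|\ge16k$ vertices
of $S$. The blocks become Hamilton-connected by Corollary~\ref{cor:block}, and the
rest of (4) is (S2).
\end{proof}

\section{Waiter's strategy}\label{sec:waiter}

\begin{proof}[Proof of Theorem~\ref{thm:WC}]
For $33k$ rounds Waiter offers two edges at one vertex $x$. Let $S$ be the
neighbourhood of $x$ in Client's graph, and let $z$ be any vertex of $S$. All $66k$
claimed edges contain $x$, so (S1)--(S3) hold. Waiter continues with the
preparatory step and Stage~II of Section~\ref{sec:maker}. As shown there, Client's
graph then has the properties (1)--(4), and Theorem~\ref{thm:universal} applies.
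\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:MB} remains true if Breaker starts. Maker simply keeps
$S_0\cup\{x\}$ disjoint from his first edge, which then affects neither her choice
of a free edge at $z$ nor the proof of (S3).

The linear order in Theorems~\ref{thm:MB} and~\ref{thm:WC} is clearly best
possible, but no attempt was made to optimise the constant. In the Waiter-Client
game it cannot exceed $0.499$, even for a single given tree~\cite{fixed}.

\begin{problem}
For each of the two games, determine the supremum of all $c$ for which the
corresponding theorem holds.
\end{problem}

\subsection{Client-Waiter games}
If Client is the one who wants the trees, a linear bound is false: Waiter can
prevent a suitable tree of maximum degree $O(n/\log(n))$, see~\cite{fixed}. Our
argument does not apply in this setting, since Client cannot follow a pairing
strategy. In particular, it does not decide whether Client can reach the order
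$n/\log(n)$, as proposed in~\cite[Conjecture~6.3]{source}.

\begin{thebibliography}{99}

\bibitem{source}
G.~Adamski, S.~Antoniuk, M.~Bednarska-Bzd\k{e}ga, D.~Clemens, F.~Hamann and
Y.~Mogge, \emph{Tree universality in positional games}, arXiv:2312.00503 (2023);
also published in Combin. Probab. Comput. Numbering refers to the arXiv version.

\bibitem{fixed}
G.~Adamski, S.~Antoniuk, M.~Bednarska-Bzd\k{e}ga, D.~Clemens, F.~Hamann and
Y.~Mogge, \emph{Creating spanning trees in Waiter-Client games}, Electron. J.
Combin. \textbf{32} (2025), no.~3, P3.35.

\bibitem{Bed}
M.~Bednarska-Bzd\k{e}ga, \emph{On weight function methods in Chooser-Picker
games}, Theoret. Comput. Sci. \textbf{475} (2013), 21--33.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s, \emph{A note on Hamiltonian circuits}, Discrete
Math. \textbf{2} (1972), 111--113.

\bibitem{ES}
P.~Erd\H{o}s and J.~L.~Selfridge, \emph{On a combinatorial game}, J. Combin.
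Theory Ser. A \textbf{14} (1973), 298--301.

\bibitem{FHK}
A.~Ferber, D.~Hefetz and M.~Krivelevich, \emph{Fast embedding of spanning trees in
biased Maker-Breaker games}, European J. Combin. \textbf{33} (2012), 1086--1099.

\bibitem{HY}
J.~Han and D.~Yang, \emph{Spanning trees in sparse expanders}, arXiv:2211.04758.

\bibitem{Hax}
P.~E.~Haxell, \emph{Tree embeddings}, J. Graph Theory \textbf{36} (2001),
121--130.

\bibitem{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, \emph{A sharp threshold
for the Hamilton cycle Maker-Breaker game}, Random Structures Algorithms
\textbf{34} (2009), 112--122.

\bibitem{book}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o, \emph{Positional
Games}, Oberwolfach Seminars 44, Birkh\"auser, 2014.

\bibitem{JKS}
D.~Johannsen, M.~Krivelevich and W.~Samotij, \emph{Expanders are universal for the
class of all spanning trees}, Combin. Probab. Comput. \textbf{22} (2013),
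253--281.

\bibitem{KSS}
J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{Spanning trees in dense
graphs}, Combin. Probab. Comput. \textbf{10} (2001), 397--416.

\bibitem{Kri}
M.~Krivelevich, \emph{Embedding spanning trees in random graphs}, SIAM J. Discrete
Math. \textbf{24} (2010), 1495--1500.

\end{thebibliography}

\end{document}
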